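\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bk}{\mathcal{B}_k}
\newcommand{\Ts}{\mathcal{T}_s}
\newcommand{\Ps}{\mathcal{P}_s}
\newcommand{\ZkW}{\mathcal{Z}_{k,W}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\why}[1]{&&\blacktriangleright\ \text{#1}}
\DeclareMathOperator{\sign}{\mathsf{sign}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\clip}{\mathsf{clip}}

\title{Exact 1-bit Compressed Sensing of Binary Vectors\\ with a Near-Linear Number of Measurements}
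\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A universal 1-bit compressed sensing scheme for binary signals is a single matrix $A$ such that every $x\in\{0,1\}^n$ with at most $k$ ones can be recovered exactly from $\sign(Ax)$. Counting shows that $\Omega(k\log(n/k))$ rows are needed. The best known upper bound is $O(k^{3/2}\log(n/k))$, and it has been open which exponent of $k$ is correct. We show that the exponent is $1$: there is a scheme with $O(k\log k\log n)$ rows. The scheme also withstands adversarial noise. With $O(k\log k\log n+k\sqrt{r\log n}+r\sqrt{k})$ rows, an iterative thresholding algorithm recovers every such $x$ exactly after any $r$ of the signs are flipped, and no matrix can avoid the term $r\sqrt k$. We further give explicit matrices with $k^{1+\alpha}\,\mathrm{polylog}\,n$ rows for every $\alpha>0$. When the measurements may have thresholds, we obtain near-optimal schemes for all integer-valued signals, with sublinear-time decoding. The constructions treat each distance between signals separately. Signals at distance $s$ are told apart by about $s\log n$ linear forms, each compared with about $k/s$ thresholds.
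\end{abstract}

\section{Introduction}

Compressed sensing recovers a sparse signal from far fewer linear measurements than its dimension \cite{CRT06,Don06}. In 1-bit compressed sensing (1bCS), proposed in \cite{BB08}, only the sign of each measurement is kept, so a $k$-sparse vector $x\in\R^n$ is observed through $y=\sign(Ax)\in\{-1,1\}^m$. A matrix $A$ is called \emph{universal} if it works for all signals at once. The basic question is how many rows such a matrix must have.

For approximating a real $k$-sparse unit vector within Euclidean error $\epsilon$, the answer is $\tilde\Theta(k/\epsilon)$, and Gaussian matrices achieve it \cite{JLBB13}. Matsumoto and Mazumdar proved that binary iterative hard thresholding (BIHT) attains this rate \cite{MM22}. They then proved that it is robust: if an adversary flips a $\tau$-fraction of the signs, its error is $\epsilon+O(\sqrt{\epsilon\tau}+\tau\sqrt{\log(1/\tau)})$ \cite{MM24}.

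When the signal is \emph{binary}, one can ask for exact recovery, and here even the exponent of $k$ has been unknown. Two normalized $k$-sparse binary vectors can be at distance about $k^{-1/2}$. Taking $\epsilon\asymp k^{-1/2}$ leads to the best known upper bound, $O(k^{3/2}\log\frac nk)$ \cite{JLBB13,ABK17,FGM19,MMP22}. With $r$ flipped signs, the same route through \cite{MM24} gives $O(k^{3/2}\log n+r\sqrt{k\log k})$. The best known lower bound is the counting bound $\Omega(k\log\frac nk)$. Bansal, Bhattacharyya, Chaturvedi and Scarlett \cite{BBCS22} asked whether $k^{3/2}$ is unavoidable, and showed that for i.i.d.\ Gaussian matrices it essentially is. Chung, Matsumoto and Mazumdar \cite{CMM26} recently returned to the problem, and noted that the standard designs for 1bCS do not narrow the gap.

There is a simple reason to expect $k^{3/2}$. A hyperplane separates at most an $O(k^{-1/2})$ fraction of the neighboring pairs of a $k$-dimensional cube \cite{ONe71}, and a universal matrix has to separate $\exp(\Theta(k\log\frac nk))$ neighboring pairs. Independent Gaussian rows therefore cost a factor $\sqrt k$ more than the counting bound. We show that correlated rows avoid this cost.

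\subsection{Our Contributions}

Our main result (Theorem~\ref{thm:main}) is a universal matrix with
\[
  m=O\Bigl(k\log(2k)\log n+k\sqrt{r\log\tfrac{en}{k}}+r\sqrt k\Bigr)
\]
rows and an efficient algorithm that recovers every binary vector with at most $k$ ones exactly, even after $r$ adversarial sign-flips. The measurements are non-adaptive and of the standard form $\sign(\ip{a}{x})$, and the number of ones in $x$ is not known in advance.

For $r=0$ this answers the question of \cite{BBCS22}: the measurement complexity is $\tilde\Theta(k)$. When $n\geq k^{1+\Omega(1)}$, the bound is within a factor $O(\log k)$ of the counting bound. It improves polynomially on the earlier bound for all $r\leq k^{1-\Omega(1)}$, and it is optimal up to a constant for $r\geq k\log\frac{en}k$ (Theorem~\ref{thm:lower}). If $\epsilon k$ wrong coordinates are acceptable, then $O(k\log\frac2\epsilon\log\frac{en}{\epsilon k})$ noiseless measurements suffice, compared with $O(k\epsilon^{-1/2}\log n)$ in \cite{MMP22}.

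A second construction (Theorem~\ref{thm:expander}) uses expander graphs. It gives \emph{explicit} universal matrices with $k^{1+\alpha}\,\mathrm{polylog}\,n$ rows for any fixed $\alpha>0$. If thresholds are allowed, it recovers every integer vector with $\|x\|_1\leq W$ from $\tilde O(W(r+1))$ measurements. This is optimal up to logarithmic factors for every $r$, and the decoding time can be made linear in the number of measurements.

Three questions remain open. We do not know whether the factor $\log k$ is needed, or whether the term $k\sqrt r$ is needed when $1\ll r\ll k$. Our matrices also have entries of different magnitudes, so they do not settle the version with $\{-1,1\}$ entries or the related problem on splitting systems \cite{CMM26}.

\subsection{Other Related Works}

For a single binary signal fixed in advance, $O(k\log n)$ Gaussian measurements suffice (see, e.g., \cite{MS25}), so the difficulty here comes entirely from universality. Universal support recovery of arbitrary real signals takes $\tilde\Theta(k^2)$ measurements \cite{ABK17}. Relaxed versions of support recovery are studied in \cite{FGM19,MMP22}, and sublinear-time decoders in \cite{LM25}. Random thresholds \cite{DM21} and adaptive thresholds \cite{BFNPW17} are common in 1bCS. Our thresholds are fixed and evenly spaced, and many of them share one linear form.

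For vectors with exactly $k$ ones and $\{-1,1\}$ matrices, the problem is threshold group testing with threshold $k/2$. There too the best upper bound is of order $k^{3/2}\log\frac nk$ \cite{DJKRS20}. Theorem~\ref{thm:expander} shows that $O(k\log k\log n)$ tests suffice if each test may have its own threshold. Tests that report a capped count are studied in \cite{CGM21,KP22}, also with expander-like graphs, and are the closest relatives of our second construction. In our setting a count capped at $c$ costs $c$ measurements, so the cap has to vary with the scale.

We use several known ideas. Halving the number of errors with a sequence of sketches, decoding an expander by a vote, and locating coordinates by bit tests all come from linear compressed sensing \cite{GSTV07,Ind08,BGIKS08}. That random linear measurements tolerate a few saturated values was shown in \cite{LBDB11}. Our starting estimate is the linear estimator of \cite{PV13}. The analysis of the iteration follows the restricted approximate invertibility approach of \cite{MM22,MM24}.

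\paragraph{Organization.} Section~\ref{sec:prelim} sets up notation and describes the matrix and the algorithm. Section~\ref{sec:results} states the results and outlines the ideas. The main theorem is proved in Sections~\ref{sec:main} and~\ref{sec:technical}. The appendices contain the expander constructions and the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We assume $n\geq 2k$ throughout. Logarithms are natural, and a \emph{dyadic} number is one of $1,2,4,\dots$. For $1\leq s\leq n$ put $L_s=\log(en/s)$. Then $sL_s$ is increasing in $s$, and $\sum_{i\leq s}\binom ni\leq e^{sL_s}$. We set $\sign(t)=+1$ for $t\geq0$ and $\sign(t)=-1$ for $t<0$. The all-ones vector is $\one$, the Hamming distance is $d_H$, and $\clip_\lambda$ projects each entry of a vector onto $[-\lambda,\lambda]$.

The \emph{weight} $|x|$ of a binary vector is its number of ones, and
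\[
  \Bk=\{x\in\{0,1\}^n:1\leq|x|\leq k\}.
\]
The decoder receives any $y\in\{-1,1\}^m$ with $d_H(y,\sign(Ax))\leq r$. In the notation of \cite{MM24}, $r=\tau m$. Leaving out the zero vector loses nothing, since a majority vote over $2r+1$ copies of the row $-\one$ detects it.

For an integer $s$, let
\[
  \Ts=\{u\in\{-1,0,1\}^n:\|u\|_0\leq s\},\qquad
  \Ps=\{u\in\R^n:\|u\|_\infty\leq1,\ \|u\|_1\leq s\}.
\]
The polytope $\Ps$ is the convex hull of $\Ts$, and $|\Ts|\leq 2^se^{sL_s}\leq e^{2sL_s}$. A \emph{Gaussian matrix} has i.i.d.\ $\mathcal N(0,1)$ entries. We use the following standard forms of the Bernstein, Hoeffding and Gaussian concentration inequalities.

\begin{fact}[{see \cite[Chapter 2]{Wai19}}]\label{fact:conc}
There is a universal constant $c\in(0,\frac18]$ such that the following hold for an $M\times n$ Gaussian matrix $G$, unit vectors $u,v$, and $t\in(0,1]$.
\begin{enumerate}
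\item[(a)] $\Pr\bigl(|\frac1M\ip{Gu}{Gv}-\ip uv|>t\bigr)\leq2e^{-ct^2M}$.
\item[(b)] $\Pr\bigl(|\frac1M\ip{\sign(Gu)}{Gv}-\sqrt{2/\pi}\,\ip uv|>t\bigr)\leq2e^{-ct^2M}$.
\item[(c)] If $f:\R^M\to\R$ is $1$-Lipschitz, then $\Pr(f(Gu)>\E f(Gu)+t')\leq e^{-t'^2/2}$ for all $t'\geq0$.
\end{enumerate}
\end{fact}

\subsection{Some Universal Constants}

With $c$ as in Fact~\ref{fact:conc}, we fix the following constants, which have not been optimized:
\begin{equation}\label{eq:const}
  \gamma=\frac1{50},\qquad \theta=\frac{\gamma^2}{3200},\qquad \eta=\frac1{400},\qquad
  a=\max\Bigl\{\frac1\theta,\ \frac{16}{c\eta^2}\Bigr\}.
\end{equation}

\subsection{The Measurement Matrix and the Algorithm}\label{sec:design}

A nonzero binary vector has $\ip{\one}{x}=|x|>0$. Subtracting a multiple of $\one$ from a row therefore acts as a threshold.

\begin{definition}[Ladder]
Let $g\in\R^n$, $\delta>0$ and $N\in\Z_+$. The \emph{ladder} of $g$ with step $\delta$ and length $N$ consists of the $2N+1$ rows $g-t\delta\one$, where $t=-N,\dots,N$. If $p$ of its received responses are $+1$, its \emph{reading} is $\delta(p-N-1)$.
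\end{definition}

Let $x\in\Bk$ and $u=\ip gx/|x|$. The true response of the row $g-t\delta\one$ is $+1$ exactly when $u\geq t\delta$. Hence,
\begin{equation}\label{eq:ladder}
  \text{if $|u|\leq N\delta$ and no response of the ladder is flipped, the reading is $\delta\lfloor u/\delta\rfloor$.}
\end{equation}

Fix a dyadic target accuracy $\Delta\leq k$; exact recovery corresponds to $\Delta=1$. Call a pair $(s,K)$ of dyadic numbers \emph{admissible} if $\Delta\leq s\leq K/16$ and $K\leq k$. Here $s$ stands for the current number of errors and $K$ for the weight of the signal. Draw independent Gaussian matrices $G_0$ and $G_s$, for dyadic $s\leq k$. They have $n$ columns, and their numbers of rows are
\[
  M_0=\lceil a(kL_k+r)\rceil,\qquad M_s=\lceil a(sL_s+r)\rceil.
\]
For each admissible pair, put
\begin{equation}\label{eq:params}
  \delta_{s,K}=\frac{\gamma\sqrt s}{4K},\qquad
  \lambda_{s,K}=\sqrt{\frac{16}{\theta}\Bigl(\frac1K+\frac{L_K}{M_s}\Bigr)},\qquad
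  N_{s,K}=\Bigl\lceil\frac{\lambda_{s,K}}{\delta_{s,K}}\Bigr\rceil.
\end{equation}
The matrix $A$ consists of the rows of $G_0$ together with, for every admissible $(s,K)$, the ladder of every row of $G_s$ with step $\delta_{s,K}$ and length $N_{s,K}$.

Given responses $y$, write $y_0$ for the part that belongs to $G_0$. Write $q_{s,K}(y)\in\R^{M_s}$ for the readings of the ladders that belong to $(s,K)$. For $\hat x\in\{0,1\}^n$, define
\begin{equation}\label{eq:h}
  h_{s,K}(y,\hat x)=\frac1{M_s}G_s^{\T}\clip_{20\sqrt s}\bigl(|\hat x|\,q_{s,K}(y)-G_s\hat x\bigr).
\end{equation}

\begin{algorithm}[h]
\caption{Multiscale iterative thresholding: Input $y,A$}\label{alg}
$\hat x\gets$ a maximizer of $\ip{G_0^{\T}y_0}{u}/\sqrt{|u|}$ over $u\in\Bk$\;
$K\gets$ the dyadic number with $K\leq|\hat x|<2K$; \quad $s\gets K/16$\;
\While{$s\geq\Delta$}{
  $\tilde x\gets\hat x+h_{s,K}(y,\hat x)$\;
  $\hat x\gets$ the indicator vector of $\{j:\tilde x_j\geq\frac12\}$; \quad $s\gets s/2$\;
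}
\Return $\hat x$\;
\end{algorithm}

Line 1 of Algorithm~\ref{alg} is carried out by sorting the entries of $G_0^{\T}y_0$ and trying the $w$ largest for each $w\leq k$. Each $G_s$ is used in at most one iteration, so the algorithm takes $O(mn)$ arithmetic operations.

\section{Main Results and Technical Overview}\label{sec:results}

Theorem~\ref{thm:main} is the main result. One draw of the matrix serves all signals and all patterns of sign-flips.

\begin{theorem}\label{thm:main}
Let $r\geq0$ be an integer and let $\Delta\leq k$ be dyadic. The matrix $A$ of Section~\ref{sec:design} has
\begin{equation}\label{eq:m}
  m=O\left(k\log\frac{2k}{\Delta}\log\frac{en}{\Delta}+k\sqrt{\frac r\Delta\log\frac{en}k}+r\sqrt{\frac k\Delta}\right)
\end{equation}
rows. With probability at least $1-\frac1n$, for all $x\in\Bk$ and all $y\in\{-1,1\}^m$ with $d_H(y,\sign(Ax))\leq r$, the output of Algorithm~\ref{alg} satisfies $d_H(\hat x,x)<\Delta$.

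In particular, $\Delta=1$ gives exact recovery, and for $r=0$ this takes $O(k\log(2k)\log n)$ measurements.
\end{theorem}

The next theorem gives explicit schemes and treats larger alphabets. For $W\geq k$, let
\[
  \ZkW=\{x\in\Z^n:\|x\|_0\leq k,\ \|x\|_1\leq W\}.
\]
A \emph{threshold measurement} has the form $\sign(\ip bx-t)$. A scheme is \emph{explicit} if it can be written down deterministically in time polynomial in $n$ and its number of measurements.

\begin{theorem}\label{thm:expander}
Let $r\geq0$, $W\geq k$, and fix $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] There are $O(W(\log(2k)\log n+r))$ threshold measurements, with $b\in\{0,1\}^n$ and $t\in\Z$, from which every $x\in\ZkW$ is recovered exactly in polynomial time after any $r$ sign-flips. There is also an explicit such scheme with $O_\alpha(W(k^\alpha+r)\log^{4+4/\alpha}n)$ measurements.
\item[(ii)] With $O(\log n)$ times as many measurements, either scheme can be decoded using a number of arithmetic operations and table look-ups that is linear in the number of measurements.
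\item[(iii)] For signals in $\Bk$, both statements of \textup{(i)} hold with $W=k$ in the standard model $y=\sign(Ax)$, for an integer matrix $A$ with entries of size $O(k)$.
\end{enumerate}
\end{theorem}

For comparison, we record the lower bounds that follow from standard arguments.

\begin{theorem}\label{thm:lower}
Consider any $m$ threshold measurements with real coefficients, and any decoder that tolerates $r$ sign-flips.
\begin{enumerate}
\item[(i)] If $d_H(\hat x,x)<\Delta$ for all $x\in\Bk$, then $m\geq(2r+1)\sqrt{\lfloor k/\Delta\rfloor}$. If $\Delta=1$, then also $m\geq\log_2\binom nk$.
\item[(ii)] If every $x\in\ZkW$ is recovered exactly, then $m\geq2\lfloor W\rfloor(2r+1)$.
\end{enumerate}
\end{theorem}

\subsection{A Restricted Approximate Invertibility Condition at Each Scale}

The restricted approximate invertibility condition (RAIC) used in \cite{MM22,MM24} says that one update step is close to the difference between the signal and the current estimate. It carries an additive error of order $\tilde O(k/m)$, and pushing that error below $k^{-1/2}$ is what costs $k^{3/2}$ measurements. Our main technical theorem is a condition of the same kind with no such floor: its error is proportional to the current scale $s$.

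\begin{theorem}[RAIC at each scale]\label{thm:raic}
With probability at least $1-\frac1{2n}$, the following holds for all admissible $(s,K)$. Let $x\in\Bk$, $\hat x\in\{0,1\}^n$ and $y\in\{-1,1\}^m$ satisfy
\[
  K/2\leq|x|\leq3K,\qquad d_H(\hat x,x)<2s,\qquad d_H(y,\sign(Ax))\leq r.
\]
Then, with $\beta=|\hat x|/|x|$,
\begin{equation}\label{eq:raic}
  \max_{v\in\Ts}\ \bigl\langle v,\ h_{s,K}(y,\hat x)-(\beta x-\hat x)\bigr\rangle<\frac s4 .
\end{equation}
\end{theorem}

Under these hypotheses $\bigl||\hat x|-|x|\bigr|<2s\leq K/8\leq|x|/4$, and so
\begin{equation}\label{eq:beta}
  \tfrac34\leq\beta\leq\tfrac54 .
\end{equation}

\subsection{Technical Overview}

Suppose first that $r=0$ and $|x|=k$. There are $\exp(\Theta(kL_k))$ pairs of signals at distance about $s$, but they have only $\exp(O(sL_s))$ \emph{differences}. Independent Gaussian hyperplanes have to pay for the pairs. A ladder pays only for the differences: whenever $|\ip g{x-x'}|$ exceeds the spacing of its thresholds, it separates $x$ from $x'$, provided that $\ip gx$ is within its range. So $M\asymp sL_s$ Gaussian linear forms, read to precision about $\sqrt s$, detect every difference of size $s$.

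It remains to bound the range. Since $M$ can be much smaller than $k$, a worst-case signal can make all $M$ forms far larger than their typical size $\sqrt k$. However, $\|Gx\|_2=O(k\sqrt{L_k})$ for \emph{every} signal, so all but a small fraction of the forms are $O(k\sqrt{L_k/M})=O(k/\sqrt s)$. Each ladder then needs $O(k/s)$ thresholds, and the scale costs
\[
  O(sL_s)\cdot O(k/s)=O(kL_s)
\]
measurements. There are $O(\log k)$ scales.

Sign-flips are handled together with saturation. Each flip spoils at most one ladder, so it suffices to add $O(r)$ linear forms. Adding forms also shrinks the range $\sqrt k+k\sqrt{L_k/M}$, which is why the cost grows as $k\sqrt{rL_k}+r\sqrt k$ and not as $kr$. The clipping in \eqref{eq:h} limits the harm done by the spoiled ladders.

Finally, the ladders measure $\ip gx/|x|$, and $|x|$ is unknown. The algorithm substitutes $|\hat x|$, which turns the residual into $\beta x-\hat x$. This vector can have about $k$ nonzero entries, but it lies in $4\Ps$, and all our estimates extend from $\Ts$ to $\Ps$ by convexity.

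\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The proof combines Theorem~\ref{thm:raic} with three lemmas. They count the rows, analyze the starting estimate, and turn \eqref{eq:raic} into a contraction.

\subsection{Intermediate Results}

\begin{lemma}\label{lem:count}
The number of rows of $A$ satisfies \eqref{eq:m}.
\end{lemma}

\begin{proof}
Fix an admissible pair and drop the subscripts in \eqref{eq:params}. Since $s\leq K$, we have $\lambda/\delta\geq1$, and so $2N+1\leq5\lambda/\delta$. The pair therefore contributes at most
\[
  \frac{5M_s\lambda}{\delta}
  =O\Bigl(M_s\sqrt{\frac Ks}+K\sqrt{\frac{M_sL_K}{s}}\Bigr)
  =O\Bigl(KL_s+K\sqrt{\frac{rL_K}{s}}+r\sqrt{\frac Ks}\Bigr)
\]
rows, where we used $M_s=O(sL_s+r)$, $s\leq K$ and $L_K\leq L_s$.

Now sum over dyadic $K\leq k$. The $i$-th largest such $K$, counting from $i=0$, has $K\leq2^{-i}k$ and $L_K\leq(i+2)L_k$. The sum is thus $O(kL_s+k\sqrt{rL_k/s}+r\sqrt{k/s})$. There are $O(\log(2k/\Delta))$ dyadic values of $s$ in $[\Delta,k]$. For each of them $L_s\leq L_\Delta$, and the last two terms decrease geometrically in $s$. This gives \eqref{eq:m}, which also absorbs $M_0=O(kL_k+r)$.
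\end{proof}

\begin{lemma}\label{lem:init}
With probability at least $1-\frac1{2n}$, for all $x\in\Bk$ and all $y_0$ with $d_H(y_0,\sign(G_0x))\leq r$, the vector computed in Line 1 satisfies $d_H(\hat x,x)\leq|x|/35$.
\end{lemma}

\begin{proof}
Write $\bar u=u/\sqrt{|u|}$ for $u\in\Bk$. By Fact~\ref{fact:conc}(b), (c) and a union bound, the inequalities
\[
  \Bigl|\frac1{M_0}\ip{\sign(G_0x)}{G_0\bar u}-\sqrt{\frac2\pi}\ip{\bar x}{\bar u}\Bigr|\leq\eta,\qquad
  \|G_0\bar u\|_2\leq2\sqrt{M_0}
\]
hold for all $x,u\in\Bk$, except with probability at most
\[
  2e^{2kL_k-c\eta^2M_0}+e^{kL_k-M_0/2}\leq3e^{-2kL_k}\leq\frac{3}{(en)^2}\leq\frac1{2n}.
\]
Since $\|y_0-\sign(G_0x)\|_2\leq2\sqrt r$, replacing $\sign(G_0x)$ by $y_0$ changes the first expression by at most $4\sqrt{r/M_0}\leq\eta$. So the objective in Line 1, divided by $M_0$, is within $2\eta$ of $\sqrt{2/\pi}\,\ip{\bar x}{\bar u}$.

Let $u=\hat x$ be the maximizer. Comparing it with $x$ gives $\sqrt{2/\pi}\,(1-\ip{\bar x}{\bar u})\leq4\eta$, and hence $\|\bar x-\bar u\|_2^2\leq8\eta\sqrt{\pi/2}\leq\frac1{36}$. Let $D=d_H(u,x)$. Both weights are at most $|x|+D$, so each of the $D$ differing coordinates contributes at least $1/(|x|+D)$ to $\|\bar x-\bar u\|_2^2$. Thus $D/(|x|+D)\leq\frac1{36}$, which is the claim.
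\end{proof}

\begin{lemma}\label{lem:step}
Suppose that \eqref{eq:raic} and \eqref{eq:beta} hold at the start of an iteration with scale $s$. Then the iteration produces a vector at Hamming distance less than $s$ from $x$.
\end{lemma}

\begin{proof}
We have $\tilde x-\beta x=h_{s,K}(y,\hat x)-(\beta x-\hat x)$. Each entry of $\beta x$ is either $0$ or at least $\frac34$. So a coordinate $j$ that is set wrongly in Line 5 has $|\tilde x_j-\beta x_j|\geq\frac14$. Suppose there were $s$ such coordinates. Let $v\in\Ts$ be supported on them, with the signs of $\tilde x-\beta x$. Then $\ip v{\tilde x-\beta x}\geq s/4$, contradicting \eqref{eq:raic}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The bound on $m$ is Lemma~\ref{lem:count}. With probability at least $1-\frac1n$, the conclusions of Lemma~\ref{lem:init} and Theorem~\ref{thm:raic} both hold. Assume that they do, and fix $x$ and $y$ as in the theorem.

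After Line 1, $\frac{34}{35}|x|\leq|\hat x|\leq\frac{36}{35}|x|$ and $|\hat x|\leq k$. The number $K$ chosen in Line 2 therefore satisfies $K\leq k$ and $K/2\leq|x|\leq3K$. For the initial value $s=K/16$,
\[
  d_H(\hat x,x)\leq\frac{3K}{35}<\frac K8=2s .
\]

We claim that $d_H(\hat x,x)<2s$ every time the loop condition is tested. This was just shown for the first test. If it holds and $s\geq\Delta$, then $(s,K)$ is admissible and Theorem~\ref{thm:raic} applies. By Lemma~\ref{lem:step} the distance drops below $s$, and then $s$ is halved. This proves the claim by induction.

When the loop ends, $s<\Delta$. Both numbers are integer powers of two, so $2s\leq\Delta$. Hence $d_H(\hat x,x)<\Delta$.
\end{proof}

\section{Proof of the Main Technical Theorem (Theorem~\ref{thm:raic})}\label{sec:technical}

\subsection{Discussion and Preliminaries}

We need three properties of $G_s$. The first two concern the residual and require a union bound only over $\Ts$. The third concerns the signal and requires a union bound over all of $\Bk$, but it is only a crude upper bound on a norm. This separation is what allows $M_s$ to be much smaller than $k$.

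\begin{lemma}\label{lem:gauss}
With probability at least $1-\frac1{2n}$, the following hold for every dyadic $s\leq k$, with $G=G_s$ and $M=M_s$.
\begin{enumerate}
\item[\textup{(G1)}] $\bigl|\frac1M\ip{Gu}{Gv}-\ip uv\bigr|\leq\gamma s$ for all $u,v\in\Ps$.
\item[\textup{(G2)}] $\|Gu-\clip_{5\sqrt s}(Gu)\|_2\leq\gamma\sqrt{sM}$ for all $u\in\Ps$.
\item[\textup{(G3)}] $\|Gx\|_2^2\leq8w(M+wL_w)$ for all $x\in\Bk$, where $w=|x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s$. The left side of (G1) is convex in each of $u$ and $v$, so it is enough to treat $u,v\in\Ts$. These vectors have norm at most $\sqrt s$. By Fact~\ref{fact:conc}(a), (G1) fails with probability at most $2e^{4sL_s-c\gamma^2M}$.

The left side of (G2) is the distance from $Gu$ to a cube. It is convex in $u$, so again it is enough to treat nonzero $u\in\Ts$. Put $g=Gu/\|u\|_2$, and let $f(g)$ be the distance from $g$ to $[-5,5]^M$. Since $\|u\|_2\leq\sqrt s$, the left side is at most $\sqrt s\,f(g)$. With $\phi$ the standard normal density,
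\[
  \E f(g)^2=2M\int_0^\infty t^2\phi(t+5)\,dt\leq2Me^{-25/2}\int_0^\infty t^2\phi(t)\,dt=Me^{-25/2}\leq\frac{\gamma^2M}{4}.
\]
The function $f$ is $1$-Lipschitz. By Fact~\ref{fact:conc}(c), (G2) fails with probability at most $e^{2sL_s-\gamma^2M/8}$.

For (G3), fix $x$ of weight $w$. The variable $\|Gx\|_2/\sqrt w$ has mean at most $\sqrt M$. By Fact~\ref{fact:conc}(c), it exceeds $2\sqrt M+2\sqrt{wL_w}$ with probability at most $e^{-M/2-2wL_w}$. There are at most $e^{wL_w}$ vectors of weight $w$, so (G3) fails with probability at most $e^{-M/2}\sum_{w\geq1}e^{-w}\leq e^{-M/2}$.

Since $M\geq asL_s$, the choice of $a$ in \eqref{eq:const} makes the sum of the three probabilities at most $4e^{-2sL_s}\leq4/(en)^2$. There are at most $n/2$ values of $s$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:raic}}

\begin{proof}
Assume (G1)--(G3); the rest of the argument is deterministic. Fix $s,K,x,\hat x,y$ as in the theorem and drop the subscripts $s$ and $K$. Put
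\[
  w=|x|,\qquad u=Gx/w,\qquad z=\beta x-\hat x,\qquad\text{so that}\qquad Gz=|\hat x|\,u-G\hat x .
\]

\emph{Step (a): the residual.} Since $z=(x-\hat x)+(\beta-1)x$, we have $\|z\|_1\leq d_H(\hat x,x)+\bigl||\hat x|-w\bigr|<4s$. By \eqref{eq:beta}, $\|z\|_\infty\leq\frac54$. Thus $z/4\in\Ps$.

\emph{Step (b): most ladders are read accurately.} From $w\geq K/2$ we get $L_w\leq L_K+\log2\leq2L_K$. By (G3) and \eqref{eq:params},
\[
  \|u\|_2^2\leq8\Bigl(\frac Mw+L_w\Bigr)\leq16\Bigl(\frac MK+L_K\Bigr)=\theta M\lambda^2 .
\]
So at most $\theta M$ indices $i$ have $|u_i|>\lambda$. Also, at most $r\leq\theta M$ ladders contain a flipped response. Call an index \emph{bad} if it is of either kind; there are at most $2\theta M$ bad indices. For every other index, \eqref{eq:ladder} gives $|q(y)_i-u_i|\leq\delta$. Since $|\hat x|\leq\frac54w<4K$, it follows that
\begin{equation}\label{eq:good}
  \bigl|\bigl(|\hat x|\,q(y)-G\hat x\bigr)_i-(Gz)_i\bigr|\leq|\hat x|\,\delta\leq\gamma\sqrt s .
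\end{equation}

\emph{Step (c): the clipped readings are close to $Gz$.} Write $h(y,\hat x)=\frac1MG^{\T}(Gz+\xi'+\xi'')$, where
\[
  \xi'=\clip_{20\sqrt s}\bigl(|\hat x|\,q(y)-G\hat x\bigr)-\clip_{20\sqrt s}(Gz),\qquad
  \xi''=\clip_{20\sqrt s}(Gz)-Gz .
\]
At a bad index, $|\xi'_i|\leq40\sqrt s$. At any other index, $|\xi'_i|\leq\gamma\sqrt s$ by \eqref{eq:good}, because clipping is $1$-Lipschitz. Therefore
\[
  \|\xi'\|_2\leq40\sqrt s\,\sqrt{2\theta M}+\gamma\sqrt{sM}=2\gamma\sqrt{sM}.
\]
Applying (G2) to $z/4$ gives $\|\xi''\|_2\leq4\gamma\sqrt{sM}$. Hence $\xi=\xi'+\xi''$ satisfies $\|\xi\|_2\leq6\gamma\sqrt{sM}$.

\emph{Step (d): conclusion.} For every $v\in\Ts$,
\begin{align*}
  \ip v{h(y,\hat x)-z}
  &=\Bigl(\frac1M\ip{Gv}{Gz}-\ip vz\Bigr)+\frac1M\ip{Gv}{\xi}\\
  &\leq4\gamma s+\frac1M\|Gv\|_2\|\xi\|_2 \why{(G1) for $v$ and $z/4$}\\
  &\leq4\gamma s+6\gamma s\sqrt{1+\gamma} \why{(G1) for $v$ and $v$, and Step (c)}\\
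  &\leq11\gamma s<\frac s4. \why{$\gamma=1/50$}
\end{align*}
This is \eqref{eq:raic}.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:expander}}

\subsection{Expanders}

We view a matrix $B\in\{0,1\}^{M\times n}$ as a bipartite graph between its columns and its rows. For a set $U$ of columns, $\Gamma(U)$ is the set of adjacent rows. Call $B$ an \emph{$s$-expander of degree $d$} if every column has $d$ ones and
\begin{equation}\label{eq:expand}
  |\Gamma(U)|\geq\tfrac{23}{24}\,d|U|\qquad\text{whenever }|U|\leq3s .
\end{equation}

\begin{fact}\label{fact:exp}
Let $1\leq s\leq n$.
\begin{enumerate}
\item[(a)] \textup{(\cite[Chapter 13]{FR13})} There is an $s$-expander with $d=O(L_s)$ and $M=O(ds)$.
\item[(b)] \textup{(\cite{GUV09})} For each fixed $\alpha>0$, there is an explicit $s$-expander with $d=O_\alpha(\log^{2+2/\alpha}n)$ and $M=O_\alpha(d^2s^{1+\alpha})$.
\end{enumerate}
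\end{fact}

For $s>n/6$, the identity matrix serves in both parts. For each dyadic $s\leq k$, fix an $s$-expander $B_s$ of degree $d_s$. In this appendix $M_s$ denotes its number of rows. Let $\rho_s$ be the least odd positive integer with $\rho_s\geq16r/(d_ss)$. Every measurement at scale $s$ is repeated $\rho_s$ times, and the decoder takes the majority of the copies. A wrong majority needs more than $\rho_s/2$ flips, so
\begin{equation}\label{eq:flips}
  \text{at most $2r/\rho_s\leq d_ss/8$ of the majorities at scale $s$ are wrong.}
\end{equation}

\subsection{A Halving Step}

\begin{lemma}\label{lem:halve}
Let $B$ be an $s$-expander of degree $d$, and let $z\in\Z^n$ have support $S$ with $|S|<2s$. Let $F$ be a set of at most $ds/4$ rows. Call the edge from column $j$ to row $i$ \emph{clean} if $i\notin F\cup\Gamma(S\setminus\{j\})$. Then all but fewer than $s$ columns have more than $d/2$ clean edges.
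\end{lemma}

\begin{proof}
Suppose that $T$ is a set of $s$ columns, each with at least $d/2$ edges that are not clean. Let $U=S\cup T$, so $|U|<3s$. Let $c_i$ be the number of edges from $U$ to row $i$. By \eqref{eq:expand},
\[
  \sum_{i:c_i\geq2}c_i\leq2\sum_{i\in\Gamma(U)}(c_i-1)=2\bigl(d|U|-|\Gamma(U)|\bigr)<\frac{ds}4 .
\]
An edge from $T$ to a row with $c_i=1$ is clean unless $i\in F$, and at most $|F|\leq ds/4$ such edges end in $F$. So fewer than $ds/2$ edges from $T$ are not clean, a contradiction.
\end{proof}

This yields a decoder. Suppose that for each dyadic $s\leq k$ we know a vector $q_s\in\Z^{M_s}$ such that
\begin{equation}\label{eq:readings}
  \text{$q_s$ agrees with $B_sx$ outside a set $F_s$ of at most $d_ss/4$ rows.}
\end{equation}
Start with $\hat x=0$ and the largest dyadic $s\leq k$, so that $\|x-\hat x\|_0<2s$. At scale $s$, compute $q_s-B_s\hat x$. Add to each $\hat x_j$ a median of the entries of this vector on $\Gamma(\{j\})$. Then halve $s$.

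Put $z=x-\hat x$ at the start of the step. If the edge from $j$ to $i$ is clean, then $(q_s-B_s\hat x)_i=z_j$. So every column with more than $d_s/2$ clean edges is correct after the step. By Lemma~\ref{lem:halve}, fewer than $s$ errors remain. After the step with $s=1$, we have $\hat x=x$.

\subsection{Proof of Parts (i) and (ii)}

\begin{proof}
(i) For each dyadic $s\leq k$ and each row $b$ of $B_s$, measure $\sign(\ip bx-t)$ for all integers $t$ with $|t|\leq N_s=\lceil8W/s\rceil$. If $p$ of these majorities are $+1$, set the corresponding entry of $q_s$ to $p-N_s-1$. This equals $\ip bx$ if the majorities are correct and the \emph{load} $\sum_jb_j|x_j|$ is at most $8W/s$. The loads sum to $d_s\|x\|_1\leq d_sW$, so at most $d_ss/8$ of them exceed $8W/s$. Together with \eqref{eq:flips}, this gives \eqref{eq:readings}, and the decoder recovers $x$.

Scale $s$ uses
\[
  M_s(2N_s+1)\rho_s=O\Bigl(\frac{M_sW}{s}\Bigl(1+\frac r{d_ss}\Bigr)\Bigr)
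\]
measurements. This is $O(W(L_s+r/s))$ with Fact~\ref{fact:exp}(a), and $O_\alpha(Wd_s^2(s^\alpha+rs^{\alpha-1}))$ with Fact~\ref{fact:exp}(b). Summing over dyadic $s\leq k$ gives the two bounds.

(ii) Give each row $b$ a set of $\lceil\log_2n\rceil$ \emph{companions}. The $\ell$-th companion keeps those ones of $b$ whose position $j$ has a $1$ as the $\ell$-th binary digit of $j-1$. Measure the companions in the same way as $b$, and put $b$ in $F_s$ if it or any companion is misread. The load of a companion is at most that of $b$, so still $|F_s|\leq d_ss/4$.

At scale $s$, subtract the contribution of $\hat x$ from all readings. Each row then \emph{names} the column whose binary digits mark the companions with a nonzero result. Apply the median update only to columns named by more than $d_s/2$ rows. Consider a column $j$ with more than $d_s/2$ clean edges. If $z_j\neq0$, each of those rows names $j$, and $j$ is corrected. If $z_j=0$, its median is $0$, so it stays correct whether or not it is updated. Thus fewer than $s$ errors remain, as before.

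The estimate always has at most $3k$ nonzero entries, so the subtraction takes $O(kd_s\log n)$ operations. Sorting the names takes $O(M_s\log n)$. At most $2M_s/d_s$ medians are computed, each in $O(d_s)$ operations. By \eqref{eq:expand}, $M_s=\Omega(d_ss)$. Each of these costs is therefore $O(M_s(W/s)\log n)$, which is at most a constant times the number of measurements at this scale.
\end{proof}

\subsection{Proof of Part (iii)}

For each dyadic $s\leq k$ and each row $b$ of $B_s$, the matrix $A$ contains $\rho_s$ copies of each of the rows
\[
  2k\,b-t\one,\qquad t=0,1,\dots,\lceil16k/s\rceil .
\]
The number of rows is bounded as in Part (i), with $W=k$. For $x\in\Bk$, the true response is $+1$ exactly when $2k\ip bx/|x|\geq t$. The next lemma shows that $A$ separates signals even when their weights differ.

\begin{lemma}\label{lem:dist}
For distinct $x,x'\in\Bk$, we have $d_H(\sign(Ax),\sign(Ax'))>2r$.
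\end{lemma}

\begin{proof}
Assume $w=|x|\geq|x'|=w'$, and let $P=\supp(x)\setminus\supp(x')$. This set is nonempty. The vector $z=x-\frac w{w'}x'$ equals $1$ on $P$, is nonpositive elsewhere, and has sum zero. So $z=\one_P-\nu$, where $\nu\geq0$ vanishes on $P$ and $\|\nu\|_1=|P|$. Choose the dyadic $s$ with $s\leq|P|<2s$, and a set $P_0\subseteq P$ of size $s$. We work in $B_s$ and write $d=d_s$.

Let $Q$ be disjoint from $P_0$, with $|Q|\leq2s$. The number of edges from $Q$ into $\Gamma(P_0)$ is at most $d|P_0\cup Q|-|\Gamma(P_0\cup Q)|$, which is at most $ds/8$ by \eqref{eq:expand}. The entrywise minimum $\nu'=\min\{\nu,1\}$ is a convex combination of indicator vectors of such sets $Q$. Hence $\sum_{b\in\Gamma(P_0)}\ip b{\nu'}\leq ds/8$. Since $\ip b\nu\geq\frac12$ implies $\ip b{\nu'}\geq\frac12$, at most $ds/4$ rows of $\Gamma(P_0)$ have $\ip b\nu\geq\frac12$.

At most $ds/8$ rows have $\ip bx>8w/s$. Since $|\Gamma(P_0)|\geq\frac{23}{24}ds$, more than $ds/2$ rows satisfy both $\ip bz>\frac12$ and $\ip bx\leq8w/s$. For each of them,
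\[
  \frac{2k\ip bx}{w}-\frac{2k\ip b{x'}}{w'}=\frac{2k}{w}\ip bz>1,
  \qquad
  0\leq\frac{2k\ip bx}{w}\leq\frac{16k}{s}.
\]
So the row of $A$ with $t=\lfloor2k\ip bx/w\rfloor$ separates $x$ from $x'$. Counting copies, the responses differ in more than $\rho_sds/2\geq8r$ positions.
\end{proof}

\begin{proof}[Proof of Part \textup{(iii)}]
Suppose first that $w=|x|$ is known. Consider a row $b$ of $B_s$ with $\ip bx\leq8w/s$ whose majorities are all correct. The number of them equal to $+1$ is $\lfloor2k\ip bx/w\rfloor+1$. This determines the integer $\ip bx$, because $2k/w\geq1$. (If no integer fits the responses of a row, record $0$.) At most $d_ss/8$ rows have $\ip bx>8w/s$. With \eqref{eq:flips} this gives \eqref{eq:readings}, and the decoder returns $x$.

In general, run the decoder once for each $w\in\{1,\dots,k\}$. Output a result $\hat x\in\Bk$ with $d_H(y,\sign(A\hat x))\leq r$. The true signal is such a result, and by Lemma~\ref{lem:dist} there is no other.
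\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
If the responses to two signals differ in at most $2r$ positions, the adversary can make them look the same. So two signals that admit no common valid output must have responses that differ in at least $2r+1$ positions.

(i) The second bound is the counting bound. For the first, let $N=\lfloor k/\Delta\rfloor$, and take $N$ pairs of blocks of $\Delta$ coordinates, with all blocks disjoint. For $\sigma\in\{-1,1\}^N$, let $x_\sigma\in\Bk$ be the indicator of the union of one block from each pair, as selected by $\sigma$. Changing one entry of $\sigma$ changes $2\Delta$ coordinates of $x_\sigma$, so it must change at least $2r+1$ responses.

Each response is a linear threshold function $f$ of $\sigma$, and hence is monotone in each variable. For uniform $\sigma$, changing $\sigma_i$ therefore changes $f$ with probability $|\E[f(\sigma)\sigma_i]|$. By the Cauchy--Schwarz and Bessel inequalities, these $N$ probabilities sum to at most $\sqrt N$. Averaging over $\sigma$ and $i$ gives $2r+1\leq m/\sqrt N$.

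(ii) Consider the signals $(j,0,\dots,0)$ for integers $|j|\leq W$. As $j$ increases, each response changes at most once. Each of the $2\lfloor W\rfloor$ consecutive pairs needs at least $2r+1$ changes.
\end{proof}

\end{document}
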